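\documentclass{ws-procs975x65}
\usepackage{amsmath,amssymb,hyperref}
\begin{document}

\title{CAN ANY CHAMELEON-LIKE THEORY DRIVE COSMIC ACCELERATION AND KEEP THE SUN SCREENED?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing no-go theorems for chameleons assume one scalar field that tracks the minimum of its effective potential, and multi-field models have been proposed to evade them. We prove two results for any number of scalars, any field-space metric, any conformal coupling and any non-negative potential. Both follow from the exact spherically symmetric field equations. First, the integral of the solar scalar charge along the history of the field equals the change of the logarithm of the conformal factor, to within $10^{-4}$. Under stated matching conditions, this excludes self-acceleration while the Sun stays screened. Second, the pressure of a static star bounds the amount by which its charge can fall below the bare coupling. A coupling of gravitational strength can be hidden only if the theory varies over less than $10^{-3}$ Planck units. In particular, axion gradients cannot screen a dilaton with parameters of order one.
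\end{abstract}

\keywords{Dark Energy; Tensor-multi-scalar gravity; Screening; Virial theorem}

\bodymatter

\section{Introduction}
A scalar field responsible for cosmic acceleration must escape detection in the Solar System. The chameleon mechanism~\cite{KW} was designed for this purpose. Hees and F\"uzfa~\cite{HF} found that it fails for a Ratra-Peebles potential with an exponential coupling: the models that fit supernova data behave locally like Brans-Dicke theory.

The most general earlier result that we know of is due to Wang, Hui and Khoury~\cite{WHK} (see also Ref.~\refcite{BDL}). They showed that screening keeps the conformal factor almost constant and so forbids self-acceleration. They assume a single field, strongly coupled at late times, which tracks a unique minimum that moves monotonically with density. They leave open the cases of non-tracking and multiple fields.

Multi-field screening has since been studied in detail. A first proposal~\cite{BQ} met difficulties~\cite{LM,BO}. A second one uses axion gradients to cancel the charge of a dilaton~\cite{BBQ}. It has recently been argued that this screens a cosmologically light, strongly coupled dilaton without tuning~\cite{BBDS}. The question matters because non-minimally coupled fields fit current expansion data well but need screening~\cite{GFW}.

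Here we treat all these theories together. The key point is that scalar gradient and potential energy squeeze a star, so the stellar pressure bounds that energy whatever the theory. We derive from this a cosmological sum rule (Theorem~1) and a lower bound on the solar charge (Theorem~2).

Our tools have a long history. Virial identities go back, in field theory, to Derrick~\cite{Derrick}, and their relativistic form is discussed in Ref.~\refcite{Herdeiro}. The scalar charge is known to be the derivative of a body's mass with respect to the ambient field~\cite{Eardley,DEF}. Hui and Nicolis~\cite{HN} used a virial theorem to relate charge and mass when the field energy is negligible. We bound that energy instead of neglecting it. To our knowledge, the two resulting theorems are new.

\section{Model}
With $G=c=1$ and the normalization of Ref.~\refcite{DEF}, the {\bf Einstein frame} action is
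\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac{R-2h_{ab}(\phi)\,\partial_\mu\phi^a\partial^\mu\phi^b}{16\pi}-V(\phi)\right]+S_M[\psi,A^2(\phi)g_{\mu\nu}].
\end{equation}
The field-space metric $h_{ab}$ is Riemannian. It defines the products, norms and covariant derivatives below. We assume only that $V\ge0$ and $A>0$ are smooth, and we write $\alpha=\nabla\ln A$. Matter follows the {\bf Jordan frame} metric $A^2g_{\mu\nu}$ and obeys the dominant energy condition. The model of Ref.~\refcite{HF} has one field, $V\propto\phi^{-n}$ and $\alpha=k/\sqrt{4\pi}$.

Consider a spherical star inside a sphere $r=L$ on which there is no matter. We study classical solutions with a regular centre and with $r>2m$:
\begin{equation}
ds^2=-e^{2\nu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2,\qquad e^{-2\lambda}=1-\frac{2m(t,r)}{r}.
\end{equation}
Nothing is assumed beyond $r=L$. Set $f=e^{\nu+\lambda}$ and choose $t$ so that $f(t,L)=1$. Integrals with $dv=4\pi r^2dr$ run over $0\le r\le L$.

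Let $\mathcal E$, $j$, $P$ and $P_\perp$ be the total energy density, energy flux, radial pressure and tangential pressure. Let $\rho$, $j_m$ and $p_r$ be the matter parts of the first three, and $S_m$ the trace of the matter stresses. With $K_t=e^{-2\nu}|\dot\phi|^2/8\pi$ and $K_r=e^{-2\lambda}|\phi'|^2/8\pi$,
\begin{align}
\mathcal E&=\rho+K_t+K_r+V, & j&=j_m-\dot\phi\cdot\phi'/(4\pi f),\nonumber\\
P&=p_r+K_t+K_r-V, & P+2P_\perp&=S_m+3K_t-K_r-3V.
\end{align}
In particular $|j|\le\mathcal E$ and $|P|\le\mathcal E$. The Einstein equations for the Misner-Sharp mass~\cite{MS} and the lapse are
\begin{equation}\label{einstein}
m'=4\pi r^2\mathcal E,\qquad \dot m=-4\pi r^2e^{\nu-\lambda}j,\qquad \nu'=e^{2\lambda}\Big(\frac{m}{r^2}+4\pi rP\Big).
\end{equation}
They give $\lambda'=e^{2\lambda}(4\pi r\mathcal E-m/r^2)$ and $(\ln f)'=4\pi re^{2\lambda}(\mathcal E+P)$. Hence $0\le(\ln f)'\le 2m'/(r-2m)$, and
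\begin{equation}\label{fbounds}
e^{-2\Phi}\le f\le1,\qquad \frac mr\le\Phi,\qquad\text{where}\quad \Phi=\int_0^L\frac{m'\,dr}{r-2m}.
\end{equation}
In weak fields, $\Phi$ is the depth of the Newtonian potential at the centre.

Write $M=m(t,L)$ and $\phi_L=\phi(t,L)$. The {\bf scalar charge} per unit mass is the field-space vector
\begin{equation}
q=\frac{L^2e^{-2\lambda}\phi'}{M}\bigg|_{r=L}.
\end{equation}
An unscreened, weakly gravitating star has $q\simeq\alpha_0\equiv\alpha(\phi_L)$. For long-range fields and unscreened test bodies, the PPN parameter is $\gamma=1-2x/(1+x)$ with $x=\alpha_0\cdot q$. The Cassini result~\cite{Cassini} $\gamma-1=(2.1\pm2.3)\times10^{-5}$ gives $x<1.3\times10^{-5}$ at two standard deviations. The charge of an unscreened Sun must then be below $3.6\times10^{-3}$.

Both theorems rest on a virial identity. The radial component of the conservation law for the total stress tensor is
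\begin{equation}
\partial_t(r^2e^{2\lambda}j)+(fr^2P)'=fr^2\Big(\lambda'P-\nu'\mathcal E+\frac{2P_\perp}{r}\Big).
\end{equation}
By (\ref{einstein}), $\lambda'P-\nu'\mathcal E=-e^{2\lambda}m(\mathcal E+P)/r^2$. Multiply by $4\pi r$, integrate, and set $I=\int re^{2\lambda}j\,dv$. This gives
\begin{equation}\label{virial}
\dot I+4\pi L^3P(L)=\int\Big[P+2P_\perp-\frac{m}{r-2m}(\mathcal E+P)\Big]f\,dv .
\end{equation}
Since $\mathcal E+P\ge0$ and $P(L)\ge-V(\phi_L)$, we obtain
\begin{equation}\label{budget}
\int(K_r+3V)f\,dv\le\int(S_m+3K_t)f\,dv+4\pi L^3V(\phi_L)-\dot I .
\end{equation}
No derivative of $V$, $A$ or $h_{ab}$ appears in this inequality.

\section{Cosmological constraints}
We now let $\phi_L$ evolve in any way. Let $M_0$ be the conserved rest mass of the star and $dM_0$ that of a shell. We write
\begin{equation}
\rho\,dv=A(1+u)e^{-\lambda}dM_0,\qquad \bar A=\frac1{M_0}\int A\,dM_0 .
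\end{equation}
Here $u$ is the internal and kinetic energy per unit rest mass, and $\bar A$ is the mean conformal factor in the star.

Fix $\delta,\eta\le10^{-3}$. A time interval is {\bf quiet} if its length is at least $L/\eta$ and if, throughout it,
\begin{equation}\label{quiet}
\Phi,\ |u|,\ \frac1M\int|S_m|\,dv\ \le\delta,\qquad
\frac1M\int K_t\,dv,\ \frac{4\pi L^3\mathcal E(L)}{M}\ \le\eta .
\end{equation}
These conditions do not require the star to be screened.

The Sun has $\Phi\simeq1.1\times10^{-5}$ and $p/\rho<2\times10^{-6}$, according to solar models checked by helioseismology~\cite{Sun}. We may thus take $\delta=2\times10^{-5}$. We also take $L=1$~AU, $\eta=10^{-7}$ and intervals of $10^3$ years. The conditions involving $\eta$ then allow scalar energy densities up to $10^{14}$ times the critical density.

\medskip\noindent{\bf Theorem 1.} {\it Each quiet interval contains a reference time such that, for any two reference times $t_1$ and $t_2$,}
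\begin{equation}\label{sumrule}
\left|\,\ln\frac{\bar A(t_2)}{\bar A(t_1)}-\int_{t_1}^{t_2}q\cdot\dot\phi_L\,dt\,\right|\le\Delta\equiv4.2\,\delta+9\,\eta .
\end{equation}
{\it Between the quiet intervals the evolution need not be slow, stable or close to equilibrium. For the solar values, $\Delta<10^{-4}$.}

\medskip\noindent{\it Proof.} There is no matter at $r=L$, so the second equation in (\ref{einstein}) gives the exact law
\begin{equation}\label{flux}
\frac{d\ln M}{dt}=q\cdot\dot\phi_L .
\end{equation}
It remains to compare $M$ with $M_0\bar A$ at one time in each quiet interval.

In such an interval, (\ref{fbounds}) and $|j|\le\mathcal E$ give $|I/M|\le L/(1-2\delta)$. By the mean value theorem there is a time at which $|d(I/M)/dt|\le2\eta/(1-2\delta)$. We take it as the reference time. Moreover $|\dot M|\le4\pi L^2\mathcal E(L)\le\eta M/L$. At the reference time, therefore,
\begin{equation}
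\frac{|\dot I|}{M}\le\left|\frac{d}{dt}\frac IM\right|+\frac{|I|}{M}\,\frac{|\dot M|}{M}\le\frac{3\eta}{1-2\delta}.
\end{equation}
Inequality (\ref{budget}) now yields $\int(K_r+3V)f\,dv\le(\delta+7.01\eta)M$. Using $f\ge e^{-2\delta}$ and the bound on $K_t$, the total field energy satisfies
\begin{equation}
0\le E_\phi\equiv\int(K_t+K_r+V)\,dv\le(1.01\,\delta+8.1\,\eta)M .
\end{equation}
The matter energy is $M-E_\phi=\int A(1+u)e^{-\lambda}dM_0$. It lies between $(1-\delta)\sqrt{1-2\delta}\,M_0\bar A$ and $(1+\delta)M_0\bar A$. For $\delta,\eta\le10^{-3}$ it follows that
\begin{equation}
-2.1\,\delta\le\ln\frac{M}{M_0\bar A}\le2.1\,\delta+9\,\eta .
\end{equation}
Subtracting these bounds at $t_1$ and $t_2$ and using (\ref{flux}) gives (\ref{sumrule}). \hfill$\square$

\medskip
Thus the charge, integrated over a long roll of the field, takes its unscreened value. For a shining star, (\ref{sumrule}) acquires two terms: the fraction of mass radiated and the change of $\ln M_0$. They have opposite signs, and each is about $7\times10^{-5}$ per Gyr at the present solar luminosity. We omit them below.

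Let $a$ be the Einstein frame scale factor of a flat universe, $N$ the number of its e-folds, and $A_c$ the cosmological value of $A$. We connect the star to cosmology by three hypotheses.
\begin{itemize}
\item[(i)] At the reference times, $|\ln(\bar A/A_c)|\le5\times10^{-5}$. This is a weaker form of the input of Ref.~\refcite{WHK}, Eqs.~(11)--(12). It says that the scalar potential difference between the star and the Hubble flow is not much larger than the Newtonian one.
\item[(ii)] Between reference times $N$ e-folds apart, $\phi_L$ travels a distance of at most $\sqrt3N$. For the homogeneous field, this bound follows from the Friedmann equation, which implies $|\dot\phi|^2\le3H^2$.
\item[(iii)] The star stays screened along the motion of the field: $|q\cdot\dot\phi_L|\le\epsilon|\dot\phi_L|$.
\end{itemize}
For the Sun, Theorem~1 then gives
\begin{equation}\label{cosmo}
|\Delta\ln A_c|\le\sqrt3\,\epsilon N+2\times10^{-4}.
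\end{equation}
This is the bound that holds in Brans-Dicke theory with coupling $\epsilon$, up to the last term. We take $\epsilon=3.6\times10^{-3}$, the largest charge that Cassini allows for an unscreened Sun.

{\bf Self-acceleration} means that the observable scale factor $\tilde a=A_ca$ accelerates while $a$ does not~\cite{WHK}. Both frames share the conformal time $\tau$, and $\ddot a\le0$ is equivalent to concavity of $\ln a$ in $\tau$. For three reference times $\tau_1<\tau_2<\tau_3$, define
\begin{equation}
D[a]=\theta\ln a_1+(1-\theta)\ln a_3-\ln a_2,\qquad \theta=\frac{\tau_3-\tau_2}{\tau_3-\tau_1}.
\end{equation}
If $a$ does not accelerate, then $D[a]\le0$ and so $D[\tilde a]\le D[A_c]$. Applying (\ref{cosmo}) to the two subintervals gives
\begin{equation}\label{D}
D[\tilde a]\le\sqrt3\,\epsilon N\max(\theta,1-\theta)+2\times10^{-4},
\end{equation}
where $N$ now refers to the whole interval.

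Take $0\le z\le0.4$, which lies within the lifetime of the Sun, and $\theta=1/2$. The $10^3$-year freedom in the reference times does not affect the digits quoted. Since $N=\ln1.4-\Delta\ln A_c$, (\ref{cosmo}) gives $N<0.34$. Hence $D[\tilde a]<1.3\times10^{-3}$.

The observed expansion is well described by flat $\Lambda$CDM with $\Omega_m=0.3$. For it, $\int_0^{0.4}H_0\,dz/H=0.3623$, and half of this value is reached at $z=0.1895$. So
\begin{equation}
D[\tilde a]=\ln1.1895-\tfrac12\ln1.4=5.3\times10^{-3},
\end{equation}
four times the bound. Under (i)--(iii), no theory of the form (\ref{action}) produces this expansion by self-acceleration.

Equation (\ref{cosmo}) also limits the duration of screening. Suppose that $\ln A_c$ drifts monotonically at a rate of at least $\Gamma>\sqrt3\,\epsilon$ per e-fold. A screened era between two reference times then lasts at most $2\times10^{-4}/(\Gamma-\sqrt3\,\epsilon)$ e-folds. For $\Gamma=0.1$ this is about 30 million years.

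\section{Solar System constraints}
We next use present-day information only. Consider any static solution, stable or not, for a perfect fluid with $0\le3p\le\rho$. The scalar equation is
\begin{equation}\label{KG}
\frac{D}{dr}\big(r^2e^{\nu-\lambda}\phi'\big)=4\pi r^2f\,\big[\nabla V+(\rho-3p)\,\alpha\big],
\end{equation}
where $D/dr$ is the covariant derivative along $\phi(r)$. The role of the thin-shell parameter is taken here by the {\bf pressure parameter}
\begin{equation}
\sigma=\frac1M\left[3\int pf\,dv+4\pi L^3V(\phi_L)\right].
\end{equation}
Its first term is at most $3\max(p/\rho)$, which is the same in both frames. Its second term is negligible unless $V(\phi_L)$ exceeds $10^{15}$ times the critical density at $L=1$~AU. For the Sun we therefore use $\sigma\le10^{-5}$. Let $\bar\rho=3M/4\pi L^3$.

\medskip\noindent{\bf Theorem 2.} {\it Assume $\Phi\le1/20$. Let $\xi$ be a $C^1$ vector field near the closed ball of radius $\ell$ about $\phi_L$ in field space. Suppose that there are constants $\beta,\kappa,\rho_*\ge0$ such that, on this ball and for all tangent vectors $y$,}
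\begin{equation}\label{hyp}
|\xi|\le1,\quad \xi\cdot\alpha\ge\beta,\quad y\cdot\nabla_y\xi\ge-\frac\kappa2|y|^2,\quad \xi\cdot\nabla V\ge-3\kappa V-\rho_* .
\end{equation}
{\it Then}
\begin{equation}\label{charge}
q\cdot\xi(\phi_L)\ge\beta\left(1-2\sigma-\frac{3\sigma\Phi}{\ell^2}\right)-\Big(\kappa+\frac4\ell\Big)\sigma-\frac{\rho_*}{\bar\rho}.
\end{equation}
{\it The solution may leave the ball, and the theory is arbitrary outside it. The value $\ell=\infty$ is allowed, and $|\xi|\le1$ is then not needed.}

\medskip\noindent{\it Proof.} In the static case, (\ref{budget}) reads
\begin{equation}\label{s1}
\int(K_r+3V)f\,dv\le\sigma M .
\end{equation}
Next, $(fm)'=4\pi r^2f\,[\mathcal E+m(\mathcal E+P)/(r-2m)]$. Adding the integral of this identity to (\ref{virial}) gives
\begin{equation}
M+4\pi L^3P(L)=\int(\rho+3p-2V)f\,dv .
\end{equation}
Since $V\ge0$ and $P(L)\ge-V(\phi_L)$, it follows that
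\begin{equation}\label{s2}
\int(\rho-3p)f\,dv\ge(1-2\sigma)M .
\end{equation}

We now show that most of the mass sees a field close to $\phi_L$. Let $d(r)$ be the distance from $\phi(r)$ to $\phi_L$. It is Lipschitz, with $|d'|\le|\phi'|$. Note that $r^2e^{\nu-\lambda}|\phi'|^2dr=2K_rf\,dv$. The Cauchy-Schwarz inequality, (\ref{s1}) and (\ref{fbounds}) give
\begin{equation}
d(r)^2\le2\sigma M\int_r^L\frac{e^{2\lambda}}{f}\frac{ds}{s^2}\le\frac{2e^{2\Phi}}{1-2\Phi}\frac{\sigma M}{r}\le\frac{3\sigma M}{r}.
\end{equation}
Because $\int\rho f\,dv/r\le\Phi$, we obtain
\begin{equation}\label{s3}
\int\rho\,d^2f\,dv\le3\sigma\Phi M .
\end{equation}

Finally, set $b=\max(0,1-d^2/\ell^2)$ and $F=b\,r^2e^{\nu-\lambda}\,\xi\cdot\phi'$, with $F=0$ where $b=0$. The function $F$ is Lipschitz, $F(0)=0$ and $F(L)=M\,q\cdot\xi(\phi_L)$. By (\ref{KG}), almost everywhere on $\{b>0\}$,
\begin{equation}\label{ward}
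F'=r^2e^{\nu-\lambda}\big[b\,\phi'\cdot\nabla_{\phi'}\xi+b'\,\xi\cdot\phi'\big]+4\pi r^2fb\,\big[\xi\cdot\nabla V+(\rho-3p)\,\xi\cdot\alpha\big].
\end{equation}
We have $|b'|\le2|\phi'|/\ell$ and $1-d^2/\ell^2\le b\le1$. With (\ref{hyp}), this gives almost everywhere on $[0,L]$
\begin{equation}
\frac{F'}{4\pi r^2f}\ge\beta(\rho-3p)-\frac{\beta\rho\,d^2}{\ell^2}-\Big(\kappa+\frac4\ell\Big)(K_r+3V)-\rho_* .
\end{equation}
Integrating and using (\ref{s1}), (\ref{s2}) and (\ref{s3}) proves (\ref{charge}). For $\ell=\infty$, take $b=1$. \hfill$\square$

\medskip
We call a theory {\bf regular on the scale $\ell$} if (\ref{hyp}) holds for some $\xi$ with $\xi(\phi_L)=\alpha_0/|\alpha_0|$, $\beta=|\alpha_0|/2$, $\kappa=1/\ell$ and $\rho_*=0$. For $\ell\ge10^{-3}$ and the solar values, (\ref{charge}) gives $x\ge0.49|\alpha_0|^2-5\times10^{-5}|\alpha_0|/\ell$. The Cassini bound then requires
\begin{equation}\label{cassini}
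|\alpha_0|\le5.2\times10^{-3}+\frac{1.1\times10^{-4}}{\ell}.
\end{equation}
So a coupling above $0.12$ needs a loss of regularity within $10^{-3}$ of the ambient field value. With $\xi=\alpha/|\alpha|$, this can happen in three ways: the coupling drops, the potential becomes steep, or the lines of $\xi$ converge sharply. Some such loss must be allowed, since thin-shell chameleons do screen when $\phi_L\lesssim\alpha_0\Phi$~\cite{KW}.

The model of Ref.~\refcite{HF} is regular on the scale $\ell=3\phi_L/(n+3)$, with $\xi=\partial_\phi$. For Planckian $\phi_L$ and $n\le3$, (\ref{cassini}) is a bound of Brans-Dicke size. The local conclusion of Hees and F\"uzfa therefore holds for every regular theory and on every branch of static solutions.

Consider now the axio-dilaton models of Refs.~\refcite{BBQ,BBDS}. With $\vartheta$ the axion and $\beta>0$ by a choice of sign of the dilaton $\chi$, they have
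\begin{equation}
h=d\chi^2+W^2d\vartheta^2,\qquad A=e^{\beta\chi}\,[1+U(\vartheta)].
\end{equation}
Take $\xi=\partial_\chi$ and $\ell=\infty$. Then $y\cdot\nabla_y\xi=W\partial_\chi W\,(y^\vartheta)^2$. If $|\partial_\chi\ln W|\le\kappa/2$ and $|\partial_\chi V|\le3\kappa V$, Theorem~2 gives
\begin{equation}\label{axio}
\frac{q^\chi}{\beta}\ge1-\Big(2+\frac\kappa\beta\Big)\sigma .
\end{equation}
This holds for every $U>-1$, every non-negative axion potential and every axion profile. The ratio $\kappa/\beta$ does not depend on the normalization of $\chi$.

Halving the solar charge thus needs $\kappa/\beta\gtrsim5\times10^4$. Reference~\refcite{BBDS} considers $W\propto e^{\zeta\chi}$ and an exponential dilaton potential. Values such as $|\zeta|=\sqrt2$ and $\beta\sim0.1$, which appear there, give $\kappa/\beta\simeq30$ for a potential slope of order one. The charge is then reduced by less than $0.04\%$.

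Profiles computed on a prescribed matter density can have a much smaller charge. The flat-space form of (\ref{ward}) used in Ref.~\refcite{BBDS} allows this, but the cancellation costs a field energy of order $\beta M/\kappa$. By (\ref{s1}), the Sun's pressure cannot support that energy.

Models with very large $\kappa/\beta$ escape (\ref{axio}) but remain subject to Theorem~1. Their charge can vanish at a minimum of the energy over the ambient field, as (\ref{flux}) suggests. By (\ref{cosmo}), it cannot stay small for long if the cosmological dilaton keeps rolling.

\section{Conclusion}
The two scales give complementary results for all theories (\ref{action}) with $V\ge0$. At a single epoch, a theory that is regular on Planckian scales obeys a bound of Brans-Dicke size, Eq.~(\ref{cassini}). Over cosmic time, a theory that keeps the Sun screened obeys the Brans-Dicke bound on the drift of the conformal factor, Eq.~(\ref{cosmo}), however irregular it is. This removes the restriction of Ref.~\refcite{HF} to one potential and one coupling. It also extends the exclusion of self-acceleration to the non-tracking and multi-field cases left open in Ref.~\refcite{WHK}, and it rules out solar screening by axion gradients with parameters of order one.

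The cosmological result has a price. Reference~\refcite{WHK} needs screening only today, whereas we need it over the period considered, together with the matching conditions (i) and (ii). We do not exclude an irregular theory in which the Sun is screened now but was unscreened at other times. Nor do we exclude acceleration driven by vacuum energy or by a weakly coupled field. Our proofs assume spherical symmetry and do not cover higher-derivative screening of the Vainshtein type.

\end{document}
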